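\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\cost}{cost}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Random Updates and the Cost of Rebalancing\\ AVL Trees and B-Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the classical AVL algorithm has constant expected amortized rebalancing cost under intermixed random insertions and deletions. Simulations have indicated a constant cost since 1976, although the worst-case amortized cost is logarithmic. From any initial tree with $n_0$ keys, $m$ updates at uniformly random ranks take at most $66m+6n_0$ rebalancing steps in expectation, even if an adaptive adversary decides when to insert and when to delete. An analogous bound holds for 2--3 trees and all B-trees of odd order. For an arbitrary update process, the extra cost is at most proportional to the number of bits by which the ranks fall short of maximal entropy, and for AVL trees this dependence is optimal. We deduce constant bounds for independent keys with random deletions, for smoothed adversaries, and for sliding windows.
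\end{abstract}

\newpage

\section{Introduction}

This paper bounds the average work needed to keep a search tree balanced when keys are both added and removed. In the AVL tree of \citet{avl}, each update is followed by a pass toward the root that repairs balance information and performs rotations. \citet{karlton} finds in simulations that the average length of this pass does not grow with the size of the tree. That finding has a proof when all updates are insertions \citep{mt}, and when all are deletions \citep{tsak}. Those proofs apply to every input, and for this reason they cannot extend to mixed sequences: \citet{alt} exhibits alternating deletions and insertions in which every deletion makes $\Omega(\log n)$ rotations. Whether \emph{random} mixed sequences are cheap has, to our knowledge, remained open. We know of no earlier bound of $o(\log n)$ per update.

We show that they are cheap. In our basic model an adversary picks the initial tree, watches it evolve, and decides at each step whether to insert or to delete. The rank of the affected key is then drawn uniformly. The expected cost of $m$ updates to an AVL tree with $n_0$ initial keys is at most $66m+6n_0$, and the excess over this bound has an exponential tail. The same holds, with other absolute constants, for 2--3 trees and for the original B-trees of \citet{bm}, whose worst-case amortized cost is also logarithmic. No algorithm is modified.

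The obstacle is that a random update to a given tree need not be cheap. Every insertion into a perfect binary tree is retraced to the root, and so is every deletion from a Fibonacci tree. Moreover, a long insertion pass creates the unbalanced nodes that a long deletion pass uses up, and conversely. One therefore has to rule out that the two kinds of update keep preparing expensive trees for each other, and to do so without knowing the distribution of the tree.

Our argument shows that they can do this only to the extent that their positions are predictable. Define the \emph{deficiency} of an update as the number of bits by which the conditional entropy of its rank falls short of the maximum. For every update process, the expected total cost is $O(n_0+m+\text{total deficiency})$. For AVL trees, a deficiency of $O(d)$ bits per update is enough to sustain $\Omega(d)$ rotations per update, so the last term has the right order.

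The entropy bound also covers models in which ranks are not uniform given the past. If keys are independent draws from a continuous distribution and each deletion removes a random stored key, the amortized cost is constant. It remains constant if each deletion removes the oldest key in a sliding window, even though every deletion is then determined by the history. If an adversary may concentrate each update by a factor of $\kappa$, the cost is $O(1+\log\kappa)$.

\subsection*{Technical Summary}

We combine the potential method \citep{tarjan} with a count of the positions at which an update can occur. The potential $\Phi$ inspects each node whose children have different heights, and records whether the shorter child also has children of different heights. It does not pay for every update, and the worst-case example shows that no potential of linear size can. We use it to weight each position by $2^{\Delta\Phi}$, where $\Delta\Phi$ is the change caused by updating there.

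Lemma \ref{lem:count} shows that the positions that change the height of a subtree of height $h$ have total weight $O(2^{h/2})$, both for insertions and for deletions. Such a subtree has at least $\varphi^h$ external nodes, where $\varphi=(1+\sqrt5)/2$. Because $\sqrt2<\varphi$, summing over subtrees gives an exponential moment bound that holds in every tree and for both types of update (Lemma \ref{lem:step}). Theorem \ref{thm:uniform} follows by a supermartingale argument and Theorem \ref{thm:entropy} by Gibbs' inequality. Theorems \ref{thm:smooth} and \ref{thm:life} then only require estimates of entropy. Appendix \ref{app:B} constructs a different potential with the same property for B-trees.

\section{Related Literature}

\subsubsection*{Empirical Evidence}

\citet{karlton} reports that in large AVL trees an insertion makes on average $0.465$ restructurings and revisits $2.78$ nodes, while a deletion makes $0.214$ restructurings and revisits $1.91$ nodes. \citet[Section 6.2.3]{knuth} also relies on experiments for the average cost, and \citet{brown24} gives recent measurements. Our bounds are far above these numbers. What they establish is that the amortized cost stays bounded as the tree grows and as updates accumulate.

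\subsubsection*{Theory of Rebalancing}

The closest positive results are those of \citet{mt} and \citet{tsak}, which give linear total cost for insertions alone and for deletions alone. \citet{hst} conjectures that mixed sequences can force logarithmically many rotations per deletion, and \citet{alt} proves it. Our lower bound runs many copies of that construction in random order.

Constant amortized cost on all inputs can be obtained by changing the data structure or the algorithm. \citet{hm} obtains it for multiway trees whose nodes may have from $a$ to $2a$ children, and \citet{hst} obtains it for weak AVL trees. \citet{juge} keeps the AVL balance condition and gives a new update algorithm that makes a constant amortized number of writes. These results do not cover the classical AVL algorithm, or B-trees whose nodes have from $a$ to $2a-1$ children.

Probabilistic work on these trees has mostly used the fringe analysis of \citet{yao}, which treats the small subtrees at the bottom of the tree as balls in an urn. See \citet{brown79} and \citet{bgz} for AVL trees, and \citet{mehlhorn} for an extension to random deletions. The method describes a fixed number of bottom levels, so it does not control how far a pass continues once it has left them. \citet{zh} and \citet{js} estimate split and merge rates in B-trees from analytical models of node occupancy.

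\citet{knuth77} distinguishes several notions of random insertion and deletion, and \citet{jk} shows how delicate exact analysis is with independent keys, even for unbalanced trees with three nodes. Our entropy bound avoids exact analysis. Our model with bounded densities follows the smoothed analysis of \citet{st}, in the form used by \citet{bv}.

\section{Model}\label{sec:model}

We write $\lg$ for $\log_2$. A \emph{shape} $T$ is a search tree with its key values erased. It holds $|T|$ keys and has $|T|+1$ external nodes. External nodes have height $0$, and we identify each node with the subtree that it roots. An update has a \emph{type}, insertion or deletion, and a \emph{rank} $x\in\{1,\dots,\nu\}$. Here $\nu=|T|+1$ for an insertion and $\nu=|T|\ge1$ for a deletion. The resulting shape is denoted $T^x$.

\medskip\noindent\textbf{AVL trees.} Write $(L,R)$ for the node with children $L$ and $R$. In an AVL tree the heights of siblings differ by at most one. A node is \emph{tilted} if its children have different heights, in which case it has a \emph{short} child and a \emph{tall} child. All other nodes, including external ones, are \emph{balanced}.

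An insertion replaces the $x$th external node by a node of height one. A deletion of a key with two internal children first exchanges it with its predecessor or successor, chosen by any function of $(T,x)$. The node to be removed now has an external child, and is replaced by its other child. If that other child is internal, it has height one, and removing it instead would give the same shape. So we may regard every deletion as replacing a node of height one by an external node.

The algorithm then repeats the following steps, as long as the current subtree has changed height and is not the whole tree:
\begin{enumerate}
\item Move to the parent.
\item If the heights of its children differ by two, rotate. Up to reflection the node is $(X,Y)$, where $Y=(P,Q)$ is the higher child. If $Q$ is at least as high as $P$, the node becomes $((X,P),Q)$. Otherwise $P=(P_1,P_2)$, and the node becomes $((X,P_1),(P_2,Q))$.
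\end{enumerate}
The \emph{reach} $r(T,x)$ is the original height of the highest subtree in this pass whose height changes.

\medskip\noindent\textbf{B-trees.} Fix $a\ge2$. All external nodes have the same depth. Each internal node has between $a$ and $2a-1$ children, except that the root may have as few as two, and a node with $k$ children holds $k-1$ keys. The case $a=2$ gives 2--3 trees. An insertion adds an external child to a node of height one, or creates the root if the tree is empty. A deletion removes an external child, after an exchange with the predecessor or successor if the key is stored higher up.

A node with $2a$ children splits into two nodes with $a$ children each, and a new root is created if needed. A nonroot node $v$ with $a-1$ children turns to its \emph{partner}, an adjacent sibling chosen by any function of $(T,v)$. If the partner has $a$ children, the two nodes merge. Otherwise the partner transfers children to $v$, by any fixed rule that leaves both with at least $a$, and the pass ends. A root with one child is removed. The reach $r(T,x)$ is the number of splits or merges.

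\medskip
In both families we set
\[
\cost(T,x):=r(T,x)+1 .
\]
This bounds the number of steps in the upward pass, and hence the number of single or double rotations, splits, merges and transfers. It does not include the search for the key or for its neighbor.

An \emph{update process} starts from a possibly random shape $T_0$ with a fixed number $n_0$ of keys. The information available just before the $t$th rank is drawn is described by a filtration $(\F_t)_{t\ge1}$. We assume that $T_0$, all earlier updates, and the type of update $t$ are $\F_t$-measurable. The rank is $x_t\in\{1,\dots,\nu_t\}$, and $T_t:=T_{t-1}^{x_t}$. The total cost is
\[
C_m:=\sum_{t=1}^m\cost(T_{t-1},x_t).
\]
The process is \emph{uniform} if each $x_t$ is uniformly distributed given $\F_t$.

\subsection*{Discussion}

Nothing is assumed about the types. They may alternate, follow coin tosses, or be chosen to match whichever type is currently more expensive. Uniform insertions are the standard assumption in fringe analysis. They differ from insertions of independent keys once deletions occur, because a deletion leaves a gap that is likely to be long. Section \ref{sec:statics} treats independent keys.

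\section{The Potential and a Single Update}

We first describe the potential for AVL trees.

\begin{definition}
The \emph{score} of a node $v$ is
\[
\sigma(v):=\begin{cases}
0&\text{if $v$ is balanced,}\\
-1&\text{if $v$ is tilted and its short child is balanced,}\\
+1&\text{if $v$ is tilted and its short child is tilted.}
\end{cases}
\]
Let $s(T)$ be the sum of the scores in $T$. The \emph{potential} is $\Phi(T):=s(T)/2$.
\end{definition}

To see why the short child matters, consider an insertion that passes through $v$. If the child off the path is balanced, then the pass might also have come from that side, and the new score $-1$ discounts this extra possibility. If that child is tilted, then no insertion pass can come from it, and we can afford the score $+1$. For deletions the roles are reversed. Except at the very bottom of the tree, a deletion pass can come from the short child only when that child is tilted, and this is when passing through $v$ removes a positive score.

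Put $w:=\sqrt2$. For an AVL shape $S$, define
\[
I(S):=\sum w^{s(S')-s(S)},\qquad D(S):=\sum w^{s(S')-s(S)} .
\]
The sum in $I(S)$ is over the external nodes at which an insertion raises the height of $S$. The sum in $D(S)$ is over the nodes of height one whose removal lowers the height of $S$. In each term, $S'$ is the result after rebalancing.

\begin{lemma}\label{lem:count}
If $S$ is an AVL shape of height $h$, then $I(S)\le w^{h}$ and $D(S)\le w^{h+1}$.
\end{lemma}

Appendix \ref{app:A} contains the proofs, apart from the B-tree case of the next lemma, which is in Appendix \ref{app:B}. From now on $b$ and $K$ are the constants in Table \ref{tab:const}, and each statement covers both families unless it names one.

\begin{table}[h]
\centering
\caption{\textbf{Constants for the Two Families}}\label{tab:const}
\medskip
\begin{tabular}{lcc}
\toprule
 & $b$ & $K$\\
\midrule
AVL trees & $6$ & $10$\\
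B-trees, any $a\ge2$ & $50$ & $12$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:step}
There is a function $\Phi$ on shapes such that
\begin{equation}\label{eq:range}
\Phi(T)-\Phi(T')\le\max\{|T|,|T'|\}\quad\text{for all }T,T',
\end{equation}
and, for every shape $T$ and each feasible type of update,
\begin{equation}\label{eq:step}
\frac1\nu\sum_{x=1}^{\nu}2^{\cost(T,x)/b+\Phi(T^x)-\Phi(T)}\le2^K .
\end{equation}
\end{lemma}

Thus a tree can have many expensive positions only if most of them lower the potential by an amount proportional to their cost.

\section{Dynamics}

\subsection{Uniform Updates}

Since one potential serves both types, we can iterate \eqref{eq:step} without knowing how the process switches between them.

\begin{theorem}[Constant Amortized Cost]\label{thm:uniform}
For every uniform update process, every $m$, and every $y\ge0$,
\[
\E[C_m]\le b\big(n_0+(K+1)m\big),\qquad
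\mathbb{P}\Big(C_m\ge b\big(n_0+(K+1)m+y\big)\Big)\le2^{-y}.
\]
Moreover, consider the Markov chain on shapes with $n$ keys whose transition is a uniform insertion followed by a uniform deletion. Under any stationary distribution, the expected cost of a transition is at most $2bK$.
\end{theorem}

For AVL trees the first bound is $66m+6n_0$. The Borel--Cantelli lemma also gives $\limsup_m C_m/m\le66$ almost surely.

\subsection{Predictable Updates}

For a general process, let $p_t$ be the conditional distribution of $x_t$ given $\F_t$, and let $H$ denote entropy in bits.

\begin{definition}
The \emph{deficiency} of update $t$ is $d_t:=\lg\nu_t-H(p_t)$. The \emph{total deficiency} is $\Gamma_m:=\sum_{t=1}^m\E[d_t]$.
\end{definition}

\begin{theorem}[Entropy Bound]\label{thm:entropy}
For every update process and every $m$,
\[
\E[C_m]\le b\big(n_0+(K+1)m+\Gamma_m\big).
\]
\end{theorem}

\subsection*{Discussion}

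Theorem \ref{thm:entropy} interpolates between the uniform case, where $d_t=0$, and deterministic inputs, where $d_t=\lg\nu_t$ and it gives the familiar logarithmic bound. The deficiencies of both types enter, and random insertions alone are not enough. If we insert at a uniform rank in a perfect AVL tree and then delete the new key, both passes reach the root and the perfect tree is restored.

\section{Comparative Statics}\label{sec:statics}

We now vary three features of the workload: how sharply an adversary can aim its updates, how long keys stay in the tree, and the deficiency itself.

\bigskip\noindent\textbf{The role of concentration}

\medskip
Let $\kappa\ge1$. A \emph{$\kappa$-smooth} process starts from the empty tree and uses keys in $[0,1]$. At each step an adversary sees the entire history, including the key values, and chooses one of two actions. It may insert a key drawn from a density of its choice that is bounded by $\kappa$. Or it may delete a key drawn from a distribution of its choice that gives each of the $n$ stored keys probability at most $\kappa/n$.

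\begin{theorem}[Smoothed Updates]\label{thm:smooth}
Every $\kappa$-smooth process satisfies
\[
\E[C_m]\le b\,(K+5+2\lg\kappa)\,m .
\]
\end{theorem}

When $\kappa=1$, the keys are independent and uniform, and each deletion removes a uniformly chosen stored key. Only the order of the keys matters, so this case covers every continuous key distribution. For AVL trees it gives at most $90$ steps per update. When $\kappa>1$, individual insertions can have large deficiency, because the adversary can keep an interval empty and later aim at it. The proof shows that this cannot happen often.

\bigskip\noindent\textbf{The role of lifetimes}

\medskip
Now give each key a label, and let the key values be independent draws from one continuous distribution. A \emph{schedule}, fixed in advance, specifies which label is inserted or deleted at each step. The tree starts empty, and no label is inserted twice.

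\begin{theorem}[Deletion by Age]\label{thm:life}
Let $1\le\ell\le n$ be integers. Suppose that the tree never holds more than $n$ keys, and that a key inserted at step $t$ is not deleted before step $t+\ell$. Then
\[
\E[C_m]\le b\,(K+9)\,n\,\lceil m/\ell\rceil .
\]
\end{theorem}

A sliding window inserts $n$ keys and then alternately deletes the oldest key and inserts a new one. It satisfies the hypothesis with $\ell=n$, so its amortized cost is constant. Its deletions are perfectly predictable from the history. They are nevertheless hard to predict from the shape, which carries $O(n)$ bits, whereas the order in which the stored keys will leave carries $\lg n!$ bits.

\bigskip\noindent\textbf{The role of the deficiency}

\medskip
The linear dependence on $\Gamma_m$ in Theorem \ref{thm:entropy} cannot be improved for AVL trees, even if we count only rotations.

\begin{theorem}[Lower Bound]\label{thm:lower}
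Let $h\ge3$ be odd and let $q$ be a power of two. There is an update process on AVL trees with $n_0\ge q$ such that, whenever $2q$ divides $m$, we have $\Gamma_m\le(h+2)m$ and the first $m$ updates make exactly $(h-1)m/4$ rotations.
\end{theorem}

\section{Conclusion}

The classical update algorithms for AVL trees and B-trees do a constant amortized amount of rebalancing on random mixed workloads. Their logarithmic worst case can be sustained only by updates whose ranks have logarithmic average deficiency.

Our bounds concern totals and stationary averages. They do not bound the cost at a prescribed time, such as the first deletion from a tree built by random insertions. Nor do they show that the averages converge as the tree grows, or identify the constants seen in simulations. It would also be interesting to know whether the frequency of passes that reach height $h$ decays exponentially in $h$ under mixed random updates, as it does for insertions alone \citep{mt}.

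\appendix

\section{Proofs}\label{app:A}

Lemma \ref{lem:rot} collects the facts about rotations that are used to prove Lemmas \ref{lem:count} and \ref{lem:step}.

\begin{lemma}\label{lem:rot}
Let $X$ and $Y$ be AVL shapes of heights $k$ and $k+2$, and let $Z$ be the result of rotating $(X,Y)$.
\begin{enumerate}
\item[(a)] If $Y$ is tilted, then $Z$ is balanced, has height $k+2$, and satisfies $s(Z)=s(X)+s(Y)-\sigma(Y)$.
\item[(b)] If $Y$ is balanced, then $Z$ has height $k+3$. If $X$ is also balanced, then $s(Z)\le s(X)+s(Y)$.
\end{enumerate}
Next, let an update change an AVL shape $S$ of height $h$ into $S'$.
\begin{enumerate}
\item[(c)] If an insertion raises the height, then $S$ is balanced. If also $h\ge1$, then $S'$ is tilted.
\item[(d)] If a deletion lowers the height, then $S'$ is balanced. If also $h\ge2$, then $S$ is tilted.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Y=(P,Q)$. For (a), suppose first that $Q$ is tall. Then $(X,P)$ is balanced and has the same height $k+1$ as $Q$, which gives the claim. Suppose instead that $P=(P_1,P_2)$ is tall. Then $X$ and $Q$ have height $k$, so $(X,P_1)$ and $(P_2,Q)$ both have height $k+1$. If $P$ is balanced, both of these nodes are balanced. If $P$ is tilted, exactly one of them is tilted, and it has the same short child as $P$. In either case their scores sum to $\sigma(P)$, and the claim follows.

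For (b), the node $(X,P)$ has height $k+2$ and short child $X$. Its score is $-1$ if $X$ is balanced, and the new root has score at most $1$.

We prove (c) by induction, the case $h=0$ being trivial. Let $h\ge1$, so that a child of $S$ has grown. If $S$ is balanced, it becomes tilted. If $S$ is tilted and its short child grows, its height is unchanged. If its tall child grows, that child becomes tilted by induction, and by (a) the rotation restores height $h$.

For (d), the case $h=1$ is trivial. If $h\ge2$, a child of $S$ has shrunk, and this cannot lower a balanced $S$. If the tall child shrinks, then $S'$ is balanced. If the short child shrinks, then by (a) and (b) the height falls only when the tall child is tilted, and then $S'$ is balanced.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:count}]
We use induction on $h$ for each bound.

\medskip\noindent\emph{Insertions.} If $h=0$, then $I(S)=1$. If $S$ is tilted, then $I(S)=0$ by Lemma \ref{lem:rot}(c). So let $S=(L,R)$ be balanced. When one child grows, the other becomes the short child. If both children are balanced, the new root has score $-1$, and
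\[
I(S)=w^{-1}\big(I(L)+I(R)\big)\le2w^{h-2}=w^h .
\]
If one child, say $R$, is tilted, then $I(R)=0$ and $I(S)=wI(L)\le w^h$.

\medskip\noindent\emph{Deletions.} If $h=1$, then $D(S)=1$. For $h\ge2$, Lemma \ref{lem:rot}(d) lets us assume that $S$ is tilted, with short child $X$ and tall child $Y$. If $h=2$, then $s(S)=-1$ and $D(S)=w$. If $h=3$ and $Y$ is balanced, then $D(S)=0$. If $h=3$ and $Y$ is tilted, then $s(S)=-2$, and $S$ has two nodes of height one. Removing either leaves the perfect tree with three keys, so $D(S)=2w^2=w^4$.

Now let $h\ge4$. A deletion that lowers $Y$ makes the root balanced, so such deletions contribute $w^{-\sigma(S)}D(Y)$. If $X$ is balanced, no deletion lowers it, because its height is at least two. In that case $\sigma(S)=-1$ and $D(S)=wD(Y)\le w^{h+1}$.

If $X$ is tilted, then $\sigma(S)=1$. A deletion that lowers $X$ to $X'$ lowers $S$ only if $Y$ is tilted, and then Lemma \ref{lem:rot}(a) gives
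\[
s(S')-s(S)=s(X')-s(X)-1-\sigma(Y)\le s(X')-s(X).
\]
Hence $D(S)\le w^{-1}D(Y)+D(X)\le 2w^{h-1}=w^{h+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:step} for AVL trees]
Inequality \eqref{eq:range} holds because $|\Phi(T)|\le|T|/2$. We prove \eqref{eq:step} in three steps.

\medskip\noindent\emph{Step 1: The end of the pass.} Let $U$ be the highest subtree whose height changes, and let $U'$ be its replacement. Put
\[
\varepsilon:=\big(s(T^x)-s(T)\big)-\big(s(U')-s(U)\big).
\]
We claim that $\varepsilon\le2$ for an insertion and $\varepsilon\le1$ for a deletion. If $U=T$, then $\varepsilon=0$. Otherwise let $S$ be the parent of $U$. The height of $S$ does not change, so the only score outside $S$ that can change is that of its parent. That score rises by at most $2$, and it cannot rise if $S$ was tilted. There are four ways for the pass to end.
\begin{enumerate}
\item The update is an insertion and $U$ is short. Then $S$ becomes balanced, so $\varepsilon\le-\sigma(S)\le1$.
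\item The update is an insertion and $U$ is tall. By Lemma \ref{lem:rot}(a) and (c), $\varepsilon\le-\sigma(S)-\sigma(U')\le2$.
\item The update is a deletion and $S$ is balanced. Its new short child $U'$ is balanced by Lemma \ref{lem:rot}(d), so $\varepsilon\le-1+2=1$.
\item The update is a deletion, $U$ is short, and its sibling is balanced. By Lemma \ref{lem:rot}(b) and (d), $\varepsilon\le-\sigma(S)\le1$.
\end{enumerate}

\noindent\emph{Step 2: Counting subtrees and ranks.} Let $N:=|T|+1$, so that $N\le2\nu$. An AVL shape of height $h$ has at least $\varphi^h$ external nodes, by induction and the identity $\varphi^2=\varphi+1$. Subtrees of equal height are disjoint, so $T$ has at most $N\varphi^{-h}$ subtrees of height $h$.

At most four deletion ranks lead to the removal of a given node $v$ of height one. To see this, take the key of $v$, together with the key of its parent if the sibling of $v$ is external. These are at most two consecutive keys, and the deleted key is either one of them or adjacent to them.

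\medskip\noindent\emph{Step 3: Summation.} Let $\gamma:=2^{1/6}w/\varphi=2^{2/3}/\varphi$. Then $\gamma<1$ and $\sum_{h\ge1}\gamma^h<52$. Group the ranks according to $U$, and apply Lemma \ref{lem:count} and the previous steps. For insertions,
\[
\sum_x2^{\cost(T,x)/6+\Phi(T^x)-\Phi(T)}
\le\sum_{h\ge0}N\varphi^{-h}\,2^{(h+1)/6}\,w^{h}\,w^2
\le 2^{7/6}\cdot53\,N<120N .
\]
For deletions, the same sum is at most
\[
\sum_{h\ge1}4N\varphi^{-h}\,2^{(h+1)/6}\,w^{h+1}\,w
\le 2^{19/6}\cdot52\,N<470N .
\]
Both bounds are below $2^{10}\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Let
\[
Z_t:=2^{C_t/b+\Phi(T_t)-\Phi(T_0)-Kt}.
\]
By \eqref{eq:step}, $\E[Z_t\mid\F_t]\le Z_{t-1}$, so $\E[Z_m]\le1$. Since $|T_m|\le n_0+m$, inequality \eqref{eq:range} gives
\[
C_m/b\le\lg Z_m+n_0+(K+1)m .
\]
Jensen's inequality gives $\E[\lg Z_m]\le0$, and Markov's inequality gives $\mathbb{P}(\lg Z_m\ge y)\le2^{-y}$. This proves the first two claims. In the stationary chain $T_0$ and $T_2$ have the same distribution, so $\E[\lg Z_2]\le0$ reads $\E[C_2]\le2bK$.
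\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
For a distribution $p$ and a real function $f$ on a finite set, concavity of the logarithm gives Gibbs' inequality
\[
\sum_xp(x)f(x)+H(p)=\sum_{x:\,p(x)>0}p(x)\lg\frac{2^{f(x)}}{p(x)}\le\lg\sum_x2^{f(x)} .
\]
Take $p=p_t$, and let $f$ be the exponent in \eqref{eq:step} for the shape $T_{t-1}$. Then
\[
\E\big[\cost(T_{t-1},x_t)/b+\Phi(T_t)-\Phi(T_{t-1})\,\big|\,\F_t\big]\le K+d_t .
\]
Take expectations, sum over $t$, and apply \eqref{eq:range}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $\F_t$ contain the history and the adversary's choice at step $t$. By Theorem \ref{thm:entropy}, it suffices to show that $\Gamma_m\le(4+2\lg\kappa)m$.

When $n$ keys are stored, they divide $[0,1]$ into gaps whose lengths $g_0,\dots,g_n$ are almost surely positive. Define
\[
\Psi:=\lg n!+\sum_{i=0}^n\lg g_i ,
\]
and let $\Psi_t$ be its value after $t$ updates. Then $\Psi_0=0$. Also $\Psi_t\le0$, since $\prod_ig_i\le(n+1)^{-(n+1)}$. We claim that
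\begin{equation}\label{eq:psi}
\E[\Psi_t-\Psi_{t-1}\mid\F_t]\ge d_t-4-2\lg\kappa .
\end{equation}
Below, $n$ is the number of keys before update $t$, and all expectations are conditional on $\F_t$.

Suppose that the update is an insertion. It splits a gap of probability $p:=p_t(x_t)$ into parts of lengths $g'$ and $g''$. These parts have probabilities $pV$ and $p(1-V)$, where $V$ is uniform on $[0,1]$ given the gap. The density bound implies $\min\{g',g''\}\ge p\min\{V,1-V\}/\kappa$. Therefore
\[
\Psi_t-\Psi_{t-1}=\lg(n+1)+\lg\frac{g'g''}{g'+g''}
\ge\lg(n+1)+\lg\frac{p\min\{V,1-V\}}{2\kappa}.
\]
We have $\E[\lg p]=-H(p_t)$ and $\E[\lg\min\{V,1-V\}]=-1-\lg e$. So the expected increment is at least $d_t-\lg\kappa-2-\lg e$, which implies \eqref{eq:psi}.

Suppose that the update is a deletion. It joins gaps of lengths $g'$ and $g''$ into one of length $g$, and
\[
\Psi_t-\Psi_{t-1}=-\lg n+\lg\frac{g}{g'g''}\ge2-\lg(ng).
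\]
Each gap is adjacent to at most two keys, so $\E[g]\le2\kappa/n$. By Jensen's inequality, the expected increment is at least $1-\lg\kappa$. The bound on the deletion probabilities gives $d_t\le\lg\kappa$, so \eqref{eq:psi} holds again.

The lower bounds on the increments are integrable and $\Psi_t\le0$, so every $\Psi_t$ is integrable. Summing \eqref{eq:psi} and taking unconditional expectations gives $0\ge\Gamma_m-(4+2\lg\kappa)m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:life}]
Divide the updates into $\lceil m/\ell\rceil$ consecutive blocks of length at most $\ell$. Fix a block with $i$ insertions and $j$ deletions, and put $k:=i+j\le n$. Let $T$ be the shape at the start of the block, and let $\mathbf{x}$ be the sequence of ranks in the block. We regard the block as an update process whose filtration is generated by $T$ and the earlier ranks in the block. The types and the numbers $\nu_t\le n$ are fixed by the schedule. By the chain rule, the total deficiency of the block is
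\[
\sum_t\lg\nu_t-H(\mathbf{x}\mid T)\le k\lg n-H(\mathbf{x})+H(T).
\]

A shape with at most $n$ keys is an ordered tree with at most $2n$ edges. There are at most $4^{2n}$ such trees, so $H(T)\le4n$.

No key is both inserted and deleted within the block. By following positions in the sorted list, we can recover from $\mathbf{x}$ the initial rank of each deleted key and the final rank of each inserted key. Thus $\mathbf{x}$ determines the relative order of the $j$ deleted keys and the relative order of the $i$ inserted keys. These are independent uniform permutations, because the two sets of labels are fixed and disjoint. Hence $H(\mathbf{x})\ge\lg(i!\,j!)\ge\lg k!-k$.

Since $n^k/k!\le e^n$, the total deficiency is at most $n\lg e+n+4n\le7n$. By Theorem \ref{thm:entropy}, the block has expected cost at most $b\big(n+(K+1)n+7n\big)$. Summing over blocks completes the proof.
\end{proof}

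\begin{proof}[Proof of Theorem \ref{thm:lower}]
We first recall the construction of \citet{alt} in the form we need. Let $\mathcal{E}_1$ consist of the tree with one key. Let $\mathcal{E}_{k+2}$ consist of the trees $((A,B),C)$ and $(A,(B,C))$, where $A,C\in\mathcal{E}_k$ and $B$ is an AVL tree of height $k-1$. Trees in $\mathcal{E}_k$ have height $k$.

Each tree in $\mathcal{E}_k$ has a \emph{special} key, stored at height one, with two properties. Deleting it makes $(k-1)/2$ rotations and lowers the height by one. Reinserting it makes no rotations and gives a tree in $\mathcal{E}_k$. This is clear for $k=1$. For $((A,B),C)$, use the special key of $C$. Its deletion turns $C$ into a tree $C'$ of height $k-1$, and one more rotation gives $(A,(B,C'))$, which has height $k+1$. Its reinsertion turns $C'$ into some $C''\in\mathcal{E}_k$, and gives $(A,(B,C''))\in\mathcal{E}_{k+2}$ without a rotation. The other case is the mirror image.

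Take a perfect binary tree with $q$ external nodes, and replace each of them by a tree from $\mathcal{E}_h$. A round consists of two phases. The first deletes the $q$ special keys in uniformly random order. The second reinserts them in an independent uniformly random order. We repeat such rounds, and let the filtration be generated by the past updates.

The $q$ subtrees always have height $h-1$ or $h$. A node $j$ levels above them therefore has height $h+j-1$ or $h+j$, so no rotation occurs above them. Each round thus has $2q$ updates and $q(h-1)/2$ rotations. Finally, $\nu_t\le q2^h$, and the conditional entropies in each phase sum to $\lg q!$. The deficiency of a phase is at most $q\lg(q2^h)-\lg q!\le q(h+\lg e)$.
\end{proof}

\section{B-Trees}\label{app:B}

Here we prove Lemma \ref{lem:step} for B-trees. As before, we weight positions so that those which reach a node of height $h$ have total weight exponentially smaller than the least possible size of that node.

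\subsection{Definitions and Notation}

A node is \emph{full} if it has $2a-1$ children and \emph{thin} if it has $a$ children. Let $i(v)$ be the number of full children of $v$. Put
\[
\lambda:=0.97a,\qquad z:=\begin{cases}0.8&\text{if }a=2,\\0.69&\text{if }a\ge3,\end{cases}
\qquad
\omega(v):=\begin{cases}z&\text{if $v$ is full,}\\2^{-i(v)/a}&\text{if $v$ is thin,}\\1&\text{otherwise.}\end{cases}
\]
Define $\Phi(T):=\sum_v\lg\omega(v)$. Every weight lies in $[1/2,1]$, and there are at most $|T|$ internal nodes. So $-|T|\le\Phi(T)\le0$, which gives \eqref{eq:range}.

Fix $T$ and a type of update. Unless we say otherwise, the words full and thin and the numbers $i(v)$ refer to $T$. Let $\rho_h(x)$ be the product of the weights of the nodes of height at most $h$ in $T^x$, divided by the corresponding product in $T$. In particular $\rho_0(x)=1$. A weight depends only on the degrees of a node and of its children. Hence, if $1\le h\le r(T,x)$, the ratio $\rho_h(x)/\rho_{h-1}(x)$ involves only the nodes destroyed and created by the split or merge at height $h$.

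For a node $v$ of height $h\ge1$, let $I(v)$ be the sum of $\rho_h(x)$ over the insertion ranks that split $v$. Let $D(v)$ be the sum of $\rho_h(x)$ over the deletion ranks for which $v$ loses a child and then merges with its partner. Thus $I(v)=0$ unless $v$ is full, and $D(v)=0$ unless $v$ is a nonroot thin node with a thin partner.

\subsection{Splits and Merges}

\begin{lemma}\label{lem:B}
If $v$ has height $h\ge1$, then $I(v)\le3\lambda^h$ and $D(v)\le3\lambda^h$.
\end{lemma}

\begin{proof}
\emph{Splits.} Let $v$ be full. If $h=1$, then $I(v)=(2a-1)/z\le3\lambda$. Suppose that $h\ge2$ and that $v$ has $j$ full children. A split of $v$ is caused by a split of one of these into two thin nodes. The two halves of $v$ are then thin, and they have $j-1$ full children between them. Therefore
\[
I(v)=\frac{2^{-(j-1)/a}}{z}\sum_{\substack{u\text{ a full}\\ \text{child of }v}}I(u).
\]
By induction, it suffices to check that $j2^{-(j-1)/a}\le z\lambda$. If $a=2$, the left side is at most $3/2$, while $z\lambda=1.552$. If $a\ge3$, maximizing over real $j$ gives
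\[
j2^{-(j-1)/a}\le\frac{2^{1/3}a}{e\ln2}<0.669a<z\lambda .
\]

\medskip\noindent\emph{Merges.} For a thin node $v$ of height $h$, let $J(v)$ be the sum of $\rho_{h-1}(x)$ over the deletion ranks whose pass arrives at $v$ and removes a child from it. If $h\ge2$, then $J(v)$ is the sum of $D$ over the children of $v$. We prove by induction that
\begin{equation}\label{eq:J}
J(v)\le\tfrac32\big(a-i(v)\big)\lambda^{h-1}.
\end{equation}
If $h=1$, then $i(v)=0$, and the deleted key is one of the $a-1$ keys of $v$ or one of their two outer neighbors. So $J(v)\le a+1\le3a/2$.

Assume \eqref{eq:J} at height $h$. For a thin node $v$, put $\xi_v:=2^{i(v)/a}\in[1,2]$ and $\alpha_v:=\xi_v(2-\xi_v)\in[0,1]$. Since $2^y\le1+y$ on $[0,1]$, we have $a-i(v)\le a(2-\xi_v)$. If $v$ has height $h$ and a thin partner $v^*$, their merge creates a full node. Hence
\begin{equation}\label{eq:D}
D(v)=z\,\xi_v\,\xi_{v^*}\,J(v)\le\tfrac32\,za\,\lambda^{h-1}\,\alpha_v\,\xi_{v^*}.
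\end{equation}
As $\alpha_v\xi_{v^*}\le2$ and $za\le\lambda$, this gives $D(v)\le3\lambda^h$.

It remains to prove \eqref{eq:J} for a thin node $p$ of height $h+1$. Let $k\le a-i(p)$ be the number of its thin children, and let $V$ be the set of those whose partners are thin. By \eqref{eq:D}, it suffices to show that
\begin{equation}\label{eq:row}
z\sum_{v\in V}\alpha_v\,\xi_{v^*}\le0.97\,k .
\end{equation}

Let $a=2$. Either $V$ is empty, or it consists of the two children $u,v$ of $p$ and $k=2$. In the latter case the sum is $\xi_u\xi_v(4-\xi_u-\xi_v)$, which is at most $(4/3)^3$ by the inequality of arithmetic and geometric means. Since $0.8\cdot64/27<1.94$, inequality \eqref{eq:row} follows.

Let $a\ge3$. Because $\alpha_v\in[0,1]$, we have $\alpha_v\xi_{v^*}\le1.4\,\alpha_v+(\xi_{v^*}-1.4)^+$. Each node is the partner of at most two siblings, so
\[
\sum_{v\in V}\alpha_v\,\xi_{v^*}\le\sum_{\substack{v\text{ a thin}\\ \text{child of }p}}\Big(1.4-1.4(\xi_v-1)^2+2(\xi_v-1.4)^+\Big)\le1.4\,k .
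\]
The last step uses $1.4(\xi-1)^2-2(\xi-1.4)=1.4\xi^2-4.8\xi+4.2>0$, which holds because the discriminant is negative. Since $0.69\cdot1.4<0.97$, inequality \eqref{eq:row} follows.
\end{proof}

\subsection{A Single Update}

\begin{proof}[Proof of Lemma \ref{lem:step} for B-trees]
Consider a rank $x$ with reach $r$. Above height $r$, at most three nodes of $T$ change weight or disappear: the node at height $r+1$ that gains or loses a child, its partner if there is a transfer, and its parent. Their old weights are at least $1/2$. All new weights, including that of a new root, are at most $1$. Hence
\[
2^{\Phi(T^x)-\Phi(T)}\le8\rho_r(x).
\]
A full or thin node of height $h$ has at least $a^h$ external descendants. So there are at most $(|T|+1)a^{-h}\le2\nu a^{-h}$ such nodes. The ranks of reach $0$ number at most $\nu$. Grouping the others by the last node that splits or merges, Lemma \ref{lem:B} gives
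\[
\frac1\nu\sum_x2^{\cost(T,x)/50+\Phi(T^x)-\Phi(T)}
\le8\cdot2^{1/50}\Big(1+6\sum_{h\ge1}\big(0.97\cdot2^{1/50}\big)^h\Big).
\]
The geometric series is less than $60$, so the right side is less than $2^{12}$.
\end{proof}

\end{document}
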